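\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.26in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremannounce}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\LCA}{\mathsf{LCA}_{\A}}
\newcommand{\LCAcg}{\mathsf{LCA}_{\A,cg}}
\newcommand{\LCAC}{\mathsf{LCA}_{\A,C}}
\newcommand{\Mod}{\mathsf{Mod}_{\A}}
\newcommand{\Modfg}{\mathsf{Mod}_{\A,fg}}
\newcommand{\ModR}{\mathsf{Mod}_{A_{\R},fg}}
\newcommand{\Db}{\mathcal{D}^{b}}
\newcommand{\Hb}{\mathcal{H}^{b}}

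\begin{document}
\title[The relative $K$-group via the exponential map]{The relative $K$-group in the ETNC\\ via the exponential map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling identified the relative $K$-groups $K_{\ast}(\A,\R)$ of a regular order, up to a shift, with the $K$-groups of its locally compact modules. We give a short proof. It rests on one induction along a complex and one functorial exact sequence, built from the exponential map of an abelian Lie group. It uses neither quotients of exact categories nor any structure theory of topological modules over orders. It applies to all localizing invariants and, in its $G$-theory form, to all rings of finite type as $\Z$-modules.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{What is to be proved?}

Let $A$ be a finite-dimensional semisimple $\mathbb{Q}$-algebra and $\A\subset A$ an order. Put $A_{\R}:=\A\otimes_{\Z}\R$. The relative $K$-groups $K_{n}(\A,\R)$ are the homotopy groups of the fiber of $K(\A)\rightarrow K(A_{\R})$. The equivariant Tamagawa number conjecture (ETNC) of Burns and Flach \cite{BF} is an equation in $K_{0}(\A,\R)$. The main theorem of Braunling's paper \cite{Br} describes these groups through the exact category $\LCA$ of locally compact right $\A$-modules.

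\begin{theoremannounce}[Braunling]
If the order $\A$ is regular, the Quillen $K$-groups form a canonical long exact sequence
\[
\cdots\longrightarrow K_{n}(\A)\longrightarrow K_{n}(A_{\R})\longrightarrow K_{n}(\LCA)\longrightarrow K_{n-1}(\A)\longrightarrow\cdots,
\]
and $K_{n}(\LCA)\cong K_{n-1}(\A,\R)$ canonically for every $n$.
\end{theoremannounce}

We reprove this as Theorem \ref{thm_Quillen}. It is a consequence of the following statement, in which $\mathsf{Mod}_{R,fg}$ denotes the category of finitely generated right $R$-modules.

\begin{theoremannounce}
Let $\A$ be any ring whose additive group is finitely generated. Every localizing invariant $K$ gives a canonical fiber sequence
\[
K(\Modfg)\longrightarrow K(\ModR)\longrightarrow K(\LCA).
\]
\end{theoremannounce}

The maps are specified in Theorem \ref{thm_Main}. For orders this statement is also known \cite{Br,BHR}. Our contribution is the proof, which occupies \S\S\ref{sect_Discrete}--\ref{sect_Proof}. Its topological input consists of three classical facts about locally compact abelian (LCA) groups, none of which mentions $\A$.

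\section{Where does the shortcut come from?}

Compact modules are invisible to $K$-theory, by an Eilenberg swindle. So the sequence $\Z\hookrightarrow\R\twoheadrightarrow\T$, where $\T:=\R/\Z$, tells us that $K$-theory does not distinguish a lattice from its real span. One would like to treat every compactly generated module $G$ in this way. There is a natural map from $G$ to a real vector space $V(G)$, but it kills all compact subgroups, and so it does not start a short exact sequence.

The remedy is to map $G$ to its Bohr compactification $bG$ at the same time. We shall see that
\[
G\hookrightarrow V(G)\oplus bG\twoheadrightarrow bV(G)
\]
is exact. The two compact groups are very large, which does no harm. What matters is that all terms are exact functors of the group $G$. Thus the action of $\A$ comes along by itself, and additivity applies.

\begin{example}
For $G=\Z$ the Pontryagin dual of this sequence is
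\[
\R^{\delta}\hookrightarrow\R\oplus\T^{\delta}\twoheadrightarrow\T,
\]
where $\delta$ indicates the discrete topology. The second map is $(v,x)\mapsto v+x$, a covering map.
\end{example}

\subsection{Earlier proofs and strategy}

The first theorem of this kind is Clausen's \cite[Theorem 3.4]{Cl}, for $\A=\Z$ and second countable groups. He uses a cone construction for stable $\infty$-categories. The idea of applying a swindle to both the discrete and the compact groups appears there, attributed to Lurie. Braunling treated rings of integers in \cite{BrO} and orders in \cite{Br}, by means of Schlichting's quotient exact categories \cite{Sch04}.

The simplest proof previously available, as far as we know, is that of Braunling, Henrard and van Roosmalen \cite{BHR}. They divide $\LCA$ by the compact modules, which gives a one-sided exact category. They then pass to its exact hull, divide by the vector modules, and identify the result using a torsion pair in a third quotient. This requires the localization theory of percolating subcategories. It also requires two results imported from \cite{Br}: the structure theorem for locally compact $\A$-modules (Lemma 6.5 there), and the injectivity of vector modules in $\LCA$ (Theorem 5.13 there).

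We need none of these tools. We keep the two-step outline of \cite{BrO,Br}, which passes through the compactly generated modules, and replace the proof of each step.

\begin{itemize}
\item The reduction to compactly generated modules is done in \S\ref{sect_Discrete}. We only use that a compact neighbourhood of zero generates an open, compactly generated submodule, as in \cite[Theorem 4.1]{Br}. We apply this directly to complexes, by a descending induction of the kind familiar from Keller's criterion \cite[Theorem 12.1]{Ke}. This replaces the $s$-filtering property \cite[Proposition 7.1]{Br} and the module theory behind it.

\item The $K$-theory of compactly generated modules is computed in \S\ref{sect_Exp}, by applying additivity to the sequence above. This replaces the second localization and the resolution argument of \cite[\S\S 9--10]{Br}. The sequence reflects the classical principle that the difference between a Lie group and its discretization depends only on the Lie algebra, compare \cite{Mi}. We have not seen it used for the present purpose. For projective lattices, an additivity argument with $\Z\hookrightarrow\R\twoheadrightarrow\T$ already occurs in the proof of \cite[Theorem 11.2]{Br}, where it serves to identify a map.
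\end{itemize}

\section{Framework}

From now on, $\A$ is a unital associative ring with finitely generated additive group, and $A_{\R}:=\A\otimes_{\Z}\R$. Everything in this section is standard.

\subsection{Locally compact groups and modules}

A sequence $M'\hookrightarrow M\twoheadrightarrow M''$ of LCA groups is \emph{exact} if the second map is an open surjection and the first identifies $M'$ topologically with its kernel. A group is \emph{compactly generated} if some compact subset generates it as an abstract group. We use the following facts.

\begin{enumerate}
\item[(T1)] Pontryagin duality $(-)^{\vee}$ preserves exact sequences, exchanges compact and discrete groups, and satisfies $M\cong M^{\vee\vee}$ naturally. One has $\R^{\vee}\cong\R$ and $\Z^{\vee}\cong\T$. See \cite[\S\S 23--24]{HR}.

\item[(T2)] A compactly generated LCA group is isomorphic to $\R^{a}\oplus\Z^{b}\oplus C$ with $a,b$ finite and $C$ compact \cite[Theorem 2.5]{Mo}.

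\item[(T3)] The middle term of an exact sequence is compactly generated if and only if both outer terms are \cite[Theorem 2.6]{Mo}.
\end{enumerate}

The objects of $\LCA$ are LCA groups with a right $\A$-module structure in which each scalar acts continuously. Morphisms are continuous module maps. The above sequences make $\LCA$ an exact category. Indeed, for $\A=\Z$ this follows from \cite[Proposition 1.2]{HS}, and in general all kernels, cokernels, pullbacks and pushouts are formed on the underlying groups. Having kernels, $\LCA$ is idempotent complete.

We write $\Mod$, $\LCAC$ and $\LCAcg$ for the full subcategories of discrete, compact and compactly generated modules, with the induced exact structures. These adjectives always refer to the underlying group. As $\A$ is finitely generated over $\Z$, we have
\[
\Mod\cap\LCAcg=\Modfg.
\]
A \emph{vector module} is one whose underlying group is some $\R^{a}$. Continuous additive maps between such groups are $\R$-linear, so the category of vector modules is just $\ModR$.

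To settle questions of size, take all modules in a fixed universe and let ``small'' refer to a larger one. Alternatively, admit only modules of cardinality less than a fixed uncountable strong limit cardinal. All constructions below respect either convention.

\subsection{Derived categories}

All complexes are bounded. For an exact category $\mathsf{C}$, let $\Hb(\mathsf{C})$ be the homotopy category of complexes and $\Db(\mathsf{C})$ its Verdier quotient by the acyclic ones. Degreewise exact sequences of complexes give triangles in $\Db(\mathsf{C})$, see \cite[\S 11]{Ke}. A complex $X$ in $\LCA$ is acyclic precisely if every map
\[
d:X^{n}\longrightarrow\ker(d:X^{n+1}\rightarrow X^{n+2})
\]
is an open surjection. The same description holds in $\Mod$, $\LCAcg$ and $\Modfg$, since these are closed under passing to closed submodules.

We recall a criterion of Verdier \cite[Ch.~II, \S 2.3]{Ve}, together with its proof. Triangulated subcategories are understood to be full, and we tacitly close them under isomorphisms.

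\begin{lemma}\label{lemma_Verdier}
Let $\mathcal{S}$, $\mathcal{N}$ and $\mathcal{F}\subseteq\mathcal{S}\cap\mathcal{N}$ be triangulated subcategories of a triangulated category $\mathcal{T}$. Assume that each morphism from an object of $\mathcal{S}$ to an object of $\mathcal{N}$ factors through an object of $\mathcal{F}$. Then
\begin{enumerate}
\item each morphism $S\rightarrow X$ in $\mathcal{T}/\mathcal{N}$ with $S\in\mathcal{S}$ is given by a roof $S\leftarrow S'\rightarrow X$ with $S'\in\mathcal{S}$;
\item the functor $\mathcal{S}/\mathcal{F}\rightarrow\mathcal{T}/\mathcal{N}$ is fully faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\operatorname{Hom}_{\mathcal{T}/\mathcal{N}}(S,X)$ is the filtered colimit of $\operatorname{Hom}_{\mathcal{T}}(Y,X)$ over all $Y\rightarrow S$ whose cone $N$ lies in $\mathcal{N}$. Given such a map, factor $S\rightarrow N$ through some $F\in\mathcal{F}$ and form a triangle $S'\rightarrow S\rightarrow F$. Then $S'\in\mathcal{S}$, and $S'\rightarrow S$ lifts to $Y$ because its composite to $N$ vanishes. So the maps $S'\rightarrow S$ in $\mathcal{S}$ with cone in $\mathcal{F}$ are cofinal. Both claims follow.
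\end{proof}

\subsection{Localizing invariants}

Let $K:\operatorname{Cat}_{\infty}^{\operatorname{ex}}\rightarrow\mathsf{A}$ be a localizing invariant with values in a stable $\infty$-category $\mathsf{A}$, as in \cite{BGT}. We also write $\Db(\mathsf{C})$ for the bounded derived $\infty$-category and put $K(\mathsf{C}):=K(\Db(\mathsf{C}))$. For a ring $R$, put $K(R):=K(\operatorname{PMod}(R))$, using finitely generated projective right modules. We need three formal properties.

\begin{enumerate}
\item[(K1)] \emph{Localization.} A fully faithful exact functor $\mathcal{S}\rightarrow\mathcal{T}$ of small stable $\infty$-categories gives a fiber sequence $K(\mathcal{S})\rightarrow K(\mathcal{T})\rightarrow K(\mathcal{T}/\mathcal{S})$. The homotopy category of $\mathcal{T}/\mathcal{S}$ is the Verdier quotient. Whether an exact functor is fully faithful, or an equivalence, can be tested on homotopy categories \cite[\S 5]{BGT}.

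\item[(K2)] \emph{Additivity.} A short exact sequence $F'\hookrightarrow F\twoheadrightarrow F''$ of exact functors between exact categories gives $K(F)\simeq K(F')+K(F'')$. This holds since localizing invariants are additive \cite[\S\S 6--8]{BGT}.

\item[(K3)] \emph{Swindle.} We have $K(\Mod)=0$ and $K(\LCAC)=0$. Indeed, the exact endofunctor $F:=\bigoplus_{\mathbb{N}}$, respectively $F:=\prod_{\mathbb{N}}$, satisfies $F\cong\operatorname{id}\oplus F$. Thus $K(\operatorname{id})\simeq0$ by (K2).
\end{enumerate}

\section{Dividing out the discrete modules}\label{sect_Discrete}

\begin{lemma}\label{lemma_Subcomplex}
Let $f:G\rightarrow X$ be a map of complexes in $\LCA$, with all $G^{n}$ compactly generated. Then $f$ lands in a subcomplex $H\subseteq X$ such that each $H^{n}$ is compactly generated and open in $X^{n}$. If $X$ is acyclic, $H$ can be chosen acyclic.
\end{lemma}

\begin{proof}
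(Step 1) We use descending induction on $n$, starting in the degrees where $X$ vanishes. Suppose $H^{n+1}$ has been constructed. Then $M:=d^{-1}(H^{n+1})$ is an open submodule of $X^{n}$ containing $f(G^{n})$. Choose a compact neighbourhood $U\subseteq M$ of zero which contains the image of a compact generating set of $G^{n}$. Let $H^{n}\subseteq M$ be the submodule generated by $U$. It is open and contains $f(G^{n})$. If $\alpha_{1},\ldots,\alpha_{r}$ generate $\A$ additively, the compact set $U\alpha_{1}\cup\cdots\cup U\alpha_{r}$ generates $H^{n}$ as a group.

(Step 2) If $X$ is acyclic, we enlarge $U$ before defining $H^{n}$. Put $Z:=H^{n+1}\cap\ker d$. It has a compact generating set by (T3). By acyclicity, $d:M\rightarrow Z$ is an open surjection. Hence that generating set is covered by finitely many sets $d(m_{j}+U)$ with $m_{j}\in M$. Adjoin the sets $m_{j}+U$ to $U$. Now $d:H^{n}\rightarrow Z$ is surjective, and it is open because $H^{n}$ is open in $M$.
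\end{proof}

\begin{proposition}\label{prop_Quotient}
The inclusions induce fully faithful functors from $\Db(\Modfg)$, $\Db(\Mod)$ and $\Db(\LCAcg)$ to $\Db(\LCA)$, and an equivalence
\[
\Db(\LCAcg)/\Db(\Modfg)\overset{\sim}{\longrightarrow}\Db(\LCA)/\Db(\Mod).
\]
\end{proposition}

\begin{proof}
(Step 1) Let $\mathsf{C}\subseteq\mathsf{C}'$ be one of the inclusions
\[
\LCAcg\subseteq\LCA,\qquad\Modfg\subseteq\Mod,\qquad\Mod\subseteq\LCA.
\]
Every chain map from a complex in $\mathsf{C}$ to an acyclic complex $X$ in $\mathsf{C}'$ factors through an acyclic complex in $\mathsf{C}$. In the first two cases this is Lemma \ref{lemma_Subcomplex}. In the third, use $X$ with the discrete topology. So Lemma \ref{lemma_Verdier} applies to $\mathcal{S}=\Hb(\mathsf{C})$ and $\mathcal{T}=\Hb(\mathsf{C}')$, with $\mathcal{F}$ and $\mathcal{N}$ their acyclic complexes. This proves the first claim.

(Step 2) Consider a morphism $G\rightarrow D$ in $\Db(\LCA)$ from a complex of compactly generated modules to a complex of discrete modules. By Step 1 and Lemma \ref{lemma_Verdier} (1), it is a roof $G\leftarrow G'\rightarrow D$ with $G'$ a complex in $\LCAcg$. The image of the chain map $G'\rightarrow D$ is discrete and compactly generated in each degree, so it is a complex in $\Modfg$. Hence Lemma \ref{lemma_Verdier} applies again, now to
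\[
\mathcal{S}=\Db(\LCAcg),\qquad\mathcal{N}=\Db(\Mod),\qquad\mathcal{F}=\Db(\Modfg)
\]
inside $\mathcal{T}=\Db(\LCA)$. Thus the functor between the quotients is fully faithful.

(Step 3) Given any complex $X$, apply Lemma \ref{lemma_Subcomplex} to $0\rightarrow X$. The quotient $X/H$ is discrete, so $H\rightarrow X$ is an isomorphism modulo $\Db(\Mod)$. Thus the functor is essentially surjective.
\end{proof}

\section{The exponential sequence}\label{sect_Exp}

Let $G\in\LCAcg$. Its dual $L:=G^{\vee}$ is a left $\A$-module. By (T1) and (T2), its underlying group is a Lie group $\R^{a}\oplus\T^{b}\oplus D$ with $D$ discrete. Consider the Lie algebra and the exponential map,
\[
\lie:=\operatorname{Hom}_{cts}(\R,L)\cong\R^{a+b},\qquad\exp:\lie\longrightarrow L,\quad v\longmapsto v(1).
\]
The map $\exp$ is a local homeomorphism. By functoriality, $\lie$ is a left vector module and $\exp$ is $\A$-linear. Writing $(-)^{\delta}$ for a module with its topology replaced by the discrete one, define
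\[
V(G):=\lie^{\vee},\qquad bG:=(L^{\delta})^{\vee}.
\]
Then $V(G)$ is a right vector module, and $bG$ is a compact right module, the Bohr compactification of $G$. Let $\eta:G\rightarrow V(G)$ be the dual of $\exp$.

\begin{lemma}\label{lemma_Exp}
With this notation, the following hold.
\begin{enumerate}
\item The functors $V:\LCAcg\rightarrow\ModR$ and $b:\LCAcg\rightarrow\LCAC$ are exact.
\item There is an exact sequence $G\hookrightarrow V(G)\oplus bG\twoheadrightarrow bV(G)$ in $\LCAcg$, natural in $G$.
\item If $G$ is a vector module, $\eta$ is an isomorphism. If $G\in\Modfg$, then $\eta$ induces a natural isomorphism $G\otimes_{\Z}\R\cong V(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $(-)^{\vee}$ and $(-)^{\delta}$ are exact, and $L\mapsto\lie$ preserves kernels. If $L\rightarrow L''$ is open, then $\lie\rightarrow\lie''$ is open near zero, since the exponential maps are local homeomorphisms. Being linear, it is surjective.

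(2) Consider the natural sequence of left modules
\[
\lie^{\delta}\xrightarrow{\;v\,\mapsto\,(v,\,-\exp v)\;}\lie\oplus L^{\delta}\xrightarrow{\;(v,x)\,\mapsto\,\exp v+x\;}L.
\]
The second map is surjective, already on $L^{\delta}$. It restricts to $\exp$ on the open subgroup $\lie$, so it is a local homeomorphism. Therefore it is open and has discrete kernel. The first map is a bijection from a discrete module onto this kernel. So the sequence is exact. Its Pontryagin dual is the desired sequence, as $V(G)^{\vee}\cong\lie$.

(3) If $G$ is a vector module, so is $L$, and $\exp$ is an isomorphism. If $G\in\Modfg$, then $\eta$ extends to a natural $A_{\R}$-linear map $G\otimes_{\Z}\R\rightarrow V(G)$. To check that it is bijective we may forget the action of $\A$, and then assume that $G$ is a cyclic group. For finite $G$ both sides vanish. For $G=\Z$, the map $\eta$ is dual to $\R\twoheadrightarrow\T$, so it is the inclusion $\Z\subset\R$.
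\end{proof}

\begin{proposition}\label{prop_Real}
The functor $V$ and the inclusion $\iota:\ModR\rightarrow\LCAcg$ induce mutually inverse equivalences between $K(\LCAcg)$ and $K(\ModR)$.
\end{proposition}

\begin{proof}
We have $V\iota\cong\operatorname{id}$ by Lemma \ref{lemma_Exp} (3). By parts (1) and (2) of that lemma and (K2),
\[
K(\iota V)+K(b)\simeq\operatorname{id}+K(bV)
\]
as endomorphisms of $K(\LCAcg)$. Both $K(b)$ and $K(bV)$ factor through $K(\LCAC)$, which is zero by (K3).
\end{proof}

\section{Proof of the main theorem}\label{sect_Proof}

\begin{theorem}\label{thm_Main}
Let $K$ be a localizing invariant.
\begin{enumerate}
\item For every ring $\A$ with finitely generated additive group, there is a canonical fiber sequence
\[
K(\Modfg)\overset{i}{\longrightarrow}K(\ModR)\overset{j}{\longrightarrow}K(\LCA).
\]
Here $i$ is induced by $M\mapsto M\otimes_{\Z}\R=M\otimes_{\A}A_{\R}$, and $j$ by giving a module its real vector space topology.
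\item If $\A$ is an order in a finite-dimensional semisimple $\mathbb{Q}$-algebra, the middle term is $K(A_{\R})$. If this order is regular, the sequence becomes
\[
K(\A)\overset{i}{\longrightarrow}K(A_{\R})\overset{j}{\longrightarrow}K(\LCA).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop_Quotient} and (K1), the inclusions give a map of fiber sequences
\[
\xymatrix{
K(\Modfg)\ar[r]\ar[d] & K(\LCAcg)\ar[r]\ar[d] & K\bigl(\Db(\LCAcg)/\Db(\Modfg)\bigr)\ar[d]^{\sim}\\
K(\Mod)\ar[r] & K(\LCA)\ar[r] & K\bigl(\Db(\LCA)/\Db(\Mod)\bigr).
}
\]
The lower right horizontal arrow is an equivalence, since $K(\Mod)=0$ by (K3). So the top row is a fiber sequence
\[
K(\Modfg)\longrightarrow K(\LCAcg)\longrightarrow K(\LCA)
\]
with both maps induced by inclusions. Use Proposition \ref{prop_Real} to replace the middle term by $K(\ModR)$. The first map is then induced by the restriction of $V$ to $\Modfg$, so it is $i$ by Lemma \ref{lemma_Exp} (3). The second is induced by $\iota$ followed by the inclusion into $\LCA$, so it is $j$. None of the functors involved depends on a choice.

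(2) In this case $A_{\R}$ is semisimple, so $\ModR=\operatorname{PMod}(A_{\R})$. If $\A$ is regular, each finitely generated module has a finite resolution by finitely generated projectives. Hence $\Db(\operatorname{PMod}(\A))\rightarrow\Db(\Modfg)$ is an equivalence.
\end{proof}

It remains to pass to Quillen's $K$-groups. This last step is the same as in \cite{Br}.

\begin{theorem}\label{thm_Quillen}
Let $\A$ be an order in a finite-dimensional semisimple $\mathbb{Q}$-algebra. Write $K_{n}$ for Quillen $K$-groups and $G_{n}(\A):=K_{n}(\Modfg)$. One has a canonical long exact sequence
\[
\cdots\longrightarrow G_{n}(\A)\longrightarrow K_{n}(A_{\R})\longrightarrow K_{n}(\LCA)\longrightarrow G_{n-1}(\A)\longrightarrow\cdots.
\]
If $\A$ is regular, $G_{n}(\A)$ can be replaced by $K_{n}(\A)$, and for every $n$ there is a canonical isomorphism
\[
K_{n}(\LCA)\cong K_{n-1}(\A,\R).
\]
\end{theorem}

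\begin{proof}
Apply Theorem \ref{thm_Main} to non-connective $K$-theory $\mathbb{K}$, which is localizing \cite[\S 9]{BGT}. In degrees $n\geq0$ it agrees with Quillen $K$-theory on idempotent complete exact categories \cite{Sch06}, hence on all three of our categories. In degrees $n<0$ it vanishes on Noetherian abelian categories \cite[Theorem 7]{Sch06}, hence on $\Modfg$ and $\ModR$. By the long exact sequence it then vanishes on $\LCA$ in these degrees as well. So the Quillen $K$-theory spectra themselves form a fiber sequence, and we take homotopy groups. For regular $\A$, Theorem \ref{thm_Main} (2) identifies $K(\LCA)$ with the cofiber of $K(\A)\rightarrow K(A_{\R})$, that is, with the suspension of its fiber. This gives the last claim.
\end{proof}

\begin{remark}
Theorems \ref{thm_Main} and \ref{thm_Quillen} contain Theorems 11.2--11.4 of \cite{Br} and Theorem 1.1 of \cite{BHR}. Like those results, they impose no countability condition on the modules. Since $b\Z$ is not second countable, \S\ref{sect_Exp} does not apply as it stands to the second countable variant in \cite{Cl}.
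\end{remark}

\end{document}
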